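# An elementary proof of the envelope theorem for stochastic path-dependent HJB equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qiu proved that the value function of a control problem with random path-dependent coefficients is both the infimum of the classical supersolutions and the supremum of the classical subsolutions of its HJB equation. His proof needs uniform ellipticity and the regularity theory of fully nonlinear parabolic equations. We give a proof that uses no PDE theory. The supersolution is an explicit formula, and the subsolution comes from mollifying a finite backward recursion. Two of the three original hypotheses turn out to be unnecessary.

## 1. The theorem

Let $W$ be an $m$-dimensional Brownian motion with augmented filtration $(\mathscr F_t)$, and write $E_t=E[\,\cdot\mid\mathscr F_t]$. For a càdlàg path $x:[0,T]\to\mathbb R^d$ put $x_{\wedge t}=x(\cdot\wedge t)$ and $\|x\|_t=\sup_{s\le t}|x(s)|$. A *field* is an adapted random function $u(t,x)$ that depends on $x$ only through $x_{\wedge t}$. Adapted processes are taken progressively measurable, and null sets are usually suppressed.

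Let $U\subset\mathbb R^{\bar m}$ be nonempty. Our only hypothesis is the standing assumption of [1].

**(A1)** The fields $\beta(t,x,v)$, $\sigma(t,x,v)$, $f(t,x,v)$ are continuous in $v\in U$, and $G(x)$ is $\mathscr F_T$-measurable. All four are bounded and are Lipschitz in $x$ for the supremum norm, uniformly in $(\omega,t,v)$.

For an adapted $U$-valued control $\theta$, let $X=\xi$ on $[0,t_0]$ and $dX=\beta(t,X,\theta)\,dt+\sigma(t,X,\theta)\,dW$ afterwards. Set
$$J(t_0,\xi;\theta)=E_{t_0}\Big[G(X)+\int_{t_0}^Tf(t,X,\theta(t))\,dt\Big],\qquad V(t_0,\xi)=\operatorname*{ess\,inf}_\theta J(t_0,\xi;\theta).$$
Let $\overline u$ be the essential infimum of the classical supersolutions of the HJB equation, and $\underline u$ the essential supremum of the classical subsolutions. Section 2 recalls these notions.

**Theorem.** *Under (A1), for every $t_0\in[0,T]$ and every continuous path $\xi$,*
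$$\overline u(t_0,\xi)=V(t_0,\xi)=\underline u(t_0,\xi)\quad\text{a.s.}$$

### Previous results

This is the main theorem of Qiu [1, Theorem 5.3], who proves it under two further hypotheses.

- **(A2)** $\sigma$ is a deterministic function of $(t,x(t),v)$, smooth in $(t,x(t))$. It is uniformly elliptic in a block of components of $W$ on which $\beta,f,G$ do not depend.
- **(A3)** $\beta,f,G$ can be approximated, uniformly over continuous paths and controls, by smooth functions of finitely many values of $W$ and $x$.

His proof identifies approximate value functions with viscosity solutions of a chain of HJB equations and invokes their interior $C^{2,\gamma}$ regularity, that is, Evans–Krylov theory. A long covariation computation follows, and the last step is referred to [2]. I know of no other proof in the path-dependent setting.

For coefficients that depend on $x$ only through $x(t)$, Qiu [3] recently removed ellipticity and proved uniqueness for a reformulated notion of viscosity solution, allowing unbounded data. He builds upper fields along controlled trajectories. His lower fields come from shaken value functions, through a weak semimartingale decomposition and a regularization of its finite-variation part. For deterministic path-dependent coefficients, Zhou [4] proved uniqueness of viscosity solutions. In the Markov case, the lower envelope formula goes back to Fleming and Vermes [5].

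### What is new

We drop (A2) and (A3), so $\sigma$ may be random, path-dependent and degenerate. The proof uses no regularity theory, no viscosity solutions, no continuous-time dynamic programming, and no property of $V$ beyond its definition. No result of [1]–[5] is assumed.

The idea is to treat drift and volatility as a free variable $\alpha=(b,a)\in\mathbb R^d\times\mathbb R^{d\times m}$, at a quadratic price. With $c=(\beta,\sigma)$ and a large constant $K$, put
$$\ell(t,x,\alpha)=\inf_{v\in U}\big\{f(t,x,v)+K|\alpha-c(t,x,v)|^2\big\}.\tag{1}$$
Every Itô process $Z$ with piecewise constant coefficients then gives an explicit supersolution whose value is about the $\ell$-cost of $Z$ (Section 4). The free dynamics commute with translations, so mollification gives a subsolution whose value is about the $\ell$-cost of some such $Z$ (Section 5). Hence there is no gap between the envelopes.

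Several ingredients are borrowed. The penalty is a variant of Krylov's shaking of coefficients, and mollifying a discrete scheme is also his device [6]. The gauge in Section 3 is a variant of Zhou's [4]. Upper fields along trajectories appear in [3]. Absorbing errors by a conditional expectation comes from [1, 2]. Section 6 is the usual verification argument, with the horizontal–vertical splitting of [1, 7].

## 2. Classical semisolutions

We recall Definitions 2.1–2.3 of [1]. Continuity of fields refers to the distance $|t-s|+\|x_{\wedge t}-y_{\wedge s}\|_T$. The vertical derivatives $\nabla u,\nabla^2u$ are the derivatives at $0$ of $e\mapsto u(t,x+e\mathbf 1_{[t,T]})$.

The class $\mathscr C$ consists of the continuous fields $u$ with $E\sup_{t,x}|u|^2+E\int_0^T\sup_x|\nabla u|^2dt<\infty$ that satisfy the following on each interval $(p,p')$ of some finite partition of $[0,T]$.

**(C1)** For $p\le r\le t<p'$ and every $x$,
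$$u(t,x_{\wedge r})=u(r,x)+\int_r^t\mathfrak d_su(s,x_{\wedge r})\,ds+\int_r^t\mathfrak d_\omega u(s,x_{\wedge r})\,dW(s).$$

**(C2)** $\nabla u$ is continuous, and there is a continuous field $\mathfrak d_\omega\nabla u$ such that
$$\sum_k\big[\nabla_iu(\tau_{k+1},X_{\wedge\tau_k})-\nabla_iu(\tau_k,X)\big]\int_{\tau_k}^{\tau_{k+1}}\!\chi\,dW^l\ \longrightarrow\ \int_r^{r'}(\mathfrak d_\omega\nabla u)^{li}(s,X)\,\chi(s)\,ds$$
in probability. Here $\chi$ is bounded and predictable, and $(\tau_k)$ runs through partitions of $[r,r']\subset(p,p')$ with mesh tending to $0$.

**(C3)** For some $\gamma\in(0,1)$, the following hold on each $(p,r]$ with $r<p'$. The fields $\nabla u,\nabla^2u,\mathfrak d_\omega\nabla u$ are bounded. The process $\sup_x(|\mathfrak d_tu|+|\mathfrak d_\omega u|)$ is square integrable. All five fields are uniformly $\gamma$-Hölder in $x$.

*A convention.* In [1], (C2) is written for a fixed path $X$. It is then applied to an Itô process $X$ with bounded coefficients, with $X$ replaced on the left by its step approximation along $(\tau_k)$; see the term $P_2^{(N)}$ in the proof of Lemma 3.3 there. We take (C2) to cover both uses, and do not claim that the first implies the second. The fields we construct satisfy both. So the convention matters only for the inequalities $\underline u\le V\le\overline u$, where [1] relies on it in the same way.

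For $u\in\mathscr C$ and $\alpha=(b,a)$ define
$$\mathcal L^\alpha u=\mathfrak d_tu+b\cdot\nabla u+\operatorname{tr}\big(\tfrac12aa^\top\nabla^2u+a\,\mathfrak d_\omega\nabla u\big),$$
$$R^vu=\mathcal L^{c(t,x,v)}u+f(t,x,v),\qquad Ru=\inf_{v\in U}R^vu.$$
By continuity, all infima over $U$ can be taken over a fixed dense sequence. The HJB equation is $Ru=0$, $u(T,\cdot)=G$.

A field $u\in\mathscr C$ is a *classical supersolution* if $u(T,\cdot)\ge G$ and, for all $t<T$ and all $y$,
$$\operatorname*{ess\,lim\,sup}_{(s,x)\to(t^+,y)}E_t\,Ru(s,x)\le0\quad\text{a.s.},\tag{2}$$
where $x$ runs over the Hölder continuations of $y|_{[0,t]}$. For a *classical subsolution*, reverse both inequalities and use the lower limit. The pointwise inequality $Ru\le0$ for almost every time implies (2), and likewise for subsolutions.

## 3. A supply of test fields

Call $Y$ a *simple Itô process* if $dY=b_Y\,dt+a_Y\,dW$, where $\alpha_Y=(b_Y,a_Y)$ is bounded, adapted, and constant in time on the intervals of a finite deterministic partition. A *readout* of the path $x$ is a finite sum
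$$y(t)=\sum_iP_i\,x(t\wedge r_i)+Y(t),$$
with constant matrices $P_i$, fixed times $r_i$, and a simple Itô process $Y$. If $x$ moves with coefficients $\alpha$, then $y$ moves with coefficients
$$\alpha^y(t)=P(t)\alpha+\alpha_Y(t),\qquad P(t)=\sum_{r_i\ge t}P_i.$$
Write $\mathcal A^{(b,a)}F=b\cdot DF+\frac12\operatorname{tr}(aa^\top D^2F)$, where $D$ is the derivative in $y$.

**Lemma 1.**

(a) *For a bounded $\mathscr F_T$-measurable $\eta$ and a bounded adapted process $e$, the field $u=E_t[\eta+\int_t^Te\,ds]$ lies in $\mathscr C$, and $\mathcal L^\alpha u=-e$.*

(b) *Let $y$ be a readout and let $\kappa(t)$ be continuous and piecewise $C^1$. Let $F(y,\mu)\in C_b^3$ satisfy $\partial_\mu F=0$ on $\{|\mu|\le|y|\}$. Then $u=\kappa(t)F(y(t),\|y\|_t)$ lies in $\mathscr C$, and*
$$\mathcal L^\alpha u=\kappa'F+\kappa\,\mathcal A^{\alpha^y(t)}F.$$

*Proof.* Part (a) is the martingale representation theorem.

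In (b), the functions $F,DF,D^2F$ do not depend on $\mu$ where $|\mu|\le|y|$. So $\|y\|_t$ may be replaced in them by $\sup_{s<t}|y(s)|$, which a vertical perturbation does not change. Hence $\nabla u=\kappa P^\top DF$ and $\nabla^2u=\kappa P^\top D^2F\,P$.

Freeze $x$ at time $r$, allowing it to be $\mathscr F_r$-measurable, and apply Itô's formula to $\kappa F$ and $\kappa DF$. The running maximum increases only when it equals $|y(t)|$, so it contributes nothing. This gives (C1), with
$$\mathfrak d_tu=\kappa'F+\kappa\mathcal A^{\alpha_Y}F,\qquad \mathfrak d_\omega u=\kappa\,a_Y^\top DF.$$
It also shows that, between breakpoints, $\nabla u$ is an Itô process with bounded drift and with diffusion coefficient $\mathfrak d_\omega\nabla u:=\kappa\,a_Y^\top D^2F\,P$. All these fields are bounded and Lipschitz in $x$, which gives (C3).

By Itô's product rule, the sum in (C2) equals $\sum_k\int_{\tau_k}^{\tau_{k+1}}(\mathfrak d_\omega\nabla u)^{li}(s,X_{\wedge\tau_k})\chi\,ds$, up to an $L^1$ error $O(\text{mesh}^{1/2})$. Dominated convergence gives (C2) in both its uses. Substituting the derivatives gives the formula for $\mathcal L^\alpha u$. ∎

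**The gauge.** Lemma 1(b) applies to
$$F=16(1-e^{-g}),\qquad g(y,\mu)=|y|^8+\big((\mu^2-|y|^2)^+\big)^4.$$
For $|y|\le\mu$ we have $\mu^8/8\le g\le\mu^8$, $|Dg|\le C\mu^7$ and $|D^2g|\le C\mu^6$. Put $\Psi[y]=F(y(t),\|y\|_t)$ and $\rho=1\wedge\|y\|_t$. Then
$$\rho^8\le\Psi[y]\le16\rho^8,\qquad|\mathcal L^\alpha\Psi[y]|\le C\big(\rho^7|\alpha^y|+\rho^6|\alpha^y|^2\big).\tag{3}$$
We pair this with an elementary fact. If $H$ is bounded and Lipschitz and $\varepsilon>0$, then
$$|H(x)-H(x')|\le\varepsilon+M\,(1\wedge\|x-x'\|)^8,\tag{4}$$
where $M$ depends only on $\varepsilon$, the bound and the Lipschitz constant.

From now on fix $t_0$, a continuous path $\xi$, and $\varepsilon>0$. The constants implied by $O(\varepsilon)$ depend only on $T$. For a simple Itô process $Z$ in $\mathbb R^d$, with $\ell$ as in (1), put
$$I(Z)=E\Big[G(Z)+\int_{t_0}^T\ell(t,Z,\alpha_Z(t))\,dt\Big].$$

## 4. The supersolution

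**Proposition 2.** *There is $K=K(\varepsilon)$ such that, for every simple Itô process $Z$, some classical supersolution $\phi^+$ satisfies*
$$E\phi^+(t_0,\xi)\le I(Z)+K\,E\|\xi-Z\|_{t_0}^8+O(\varepsilon).$$

*Proof.* Take $M$ from (4) for $f$ and $G$. Let $y=x-Z$ and $\eta_v=|\alpha_Z(t)-c(t,Z,v)|$. For $\alpha=c(t,x,v)$, (A1) gives $|\alpha^y|\le C\rho+\eta_v$. By (3),
$$\mathcal L^\alpha\Psi[y]\le C_1(\rho^8+\eta_v^2),$$
with $C_1\ge16$ independent of $Z$. Put $\kappa(t)=Me^{(C_1+1)(T-t)}$, $K=C_1\kappa(0)$, and
$$\phi^+=\kappa(t)\,\Psi[x-Z]+E_t\Big[G(Z)+\varepsilon+\int_t^T\big(\ell(s,Z,\alpha_Z(s))+\varepsilon\big)ds\Big].$$
Then $\mathcal L^\alpha(\kappa\Psi[y])\le-M\rho^8+K\eta_v^2$. Also $f(t,x,v)\le f(t,Z,v)+\varepsilon+M\rho^8$. Hence
$$R\phi^+\le\inf_v\big\{f(t,Z,v)+K\eta_v^2\big\}-\ell(t,Z,\alpha_Z(t))=0.$$
At time $T$ we have $\phi^+\ge M\rho^8+G(Z)+\varepsilon\ge G(x)$. The bound at $(t_0,\xi)$ follows from $\kappa\Psi\le K\rho^8$. ∎

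## 5. The subsolution

**Proposition 3.** *For every $K>0$ there are a simple Itô process $Z$ with $K\|\xi-Z\|_{t_0}^8\le\varepsilon$ and a classical subsolution $\phi^-$ such that*
$$E\phi^-(t_0,\xi)\ge I(Z)-O(\varepsilon).$$

*Proof.* Let $A$ be a closed ball containing all values of $c$. Throughout, $\alpha\in A$. For such $\alpha$, the function $\ell$ is bounded and Lipschitz in $(x,\alpha)$.

**Step 1: finitely many increments of $x$.** Let $t_j=t_0+jh$ for $0\le j\le N$, with $t_N=T$ and $h$ small. (If $t_0=T$, then $N=0$ and the recursion in Step 3 has no steps.) Choose a continuous piecewise linear path $\zeta$, constant after $t_0$, with $\|\xi-\zeta\|_{t_0}\le h$. Consider the readouts
$$y_0=x_{\wedge t_0}-\zeta,\qquad y_j=x_{\wedge t_j}-x_{\wedge t_{j-1}}\quad(1\le j\le N).$$
Put $\rho_j=1\wedge\|y_j\|_t$, $\Theta=\sum_{j=0}^N\rho_j^8$ and $z(t)=(y_1(t),\dots,y_N(t))$. For $z\in(\mathbb R^d)^N$ define the path
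$$\pi z=\zeta+\sum_{j=1}^N\operatorname{pr}(z_j)\mathbf 1_{[t_j,T]},$$
where $\operatorname{pr}$ is the projection onto the unit ball.

If all $\rho_j<1$, then at each time $s\le t$ the difference $x-\pi z(t)$ equals $y_0(s)$ plus at most one other $y_j(s)$. Thus in all cases $1\wedge\|x-\pi z(t)\|_t\le2\max_j\rho_j$. By (4),
$$|\ell(t,x,\alpha)-\ell(t,\pi z(t),\alpha)|\le\varepsilon+M\Theta(t,x),\qquad|G(x)-G(\pi z(T))|\le\varepsilon+M\Theta(T,x),\tag{5}$$
with a new constant $M$ independent of $h$ and $\zeta$.

We now build a field that absorbs $M\Theta$. Let $\mathbf 1_j$ be the indicator of $(t_{j-1},t_j]$, with $\mathbf 1_0=0$. For $t>t_0$ we have $\alpha^{y_j}=\alpha\mathbf 1_j$, so (3) gives
$$\mathcal L^\alpha\Psi[y_j]\le C_2\rho_j^6\,\mathbf 1_j\le C_2(h^{-1}\rho_j^8+h^3)\mathbf 1_j.$$
Set
$$\Phi=M\sum_{j=0}^N\kappa_j(t)\Psi[y_j],\qquad\kappa_j(t)=\exp\int_t^T(1+C_2h^{-1}\mathbf 1_j)\,ds\in[1,e^{T+C_2}].$$
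Then $\mathcal L^\alpha\Phi\le-M\Theta+Ch^3$ for $t>t_0$, and $\Phi(t_0,\xi)\le Ch^8$, with $C$ independent of $h$.

If $Z=\zeta$ on $[0,t_0]$ and $Z$ has $A$-valued coefficients afterwards, the Burkholder–Davis–Gundy inequality gives $E\Theta(T,Z)\le CNh^4\le CTh^3$. Fix $h$ so small that $Kh^8\le\varepsilon$ and, for all such $Z$,
$$\mathcal L^\alpha\Phi\le\varepsilon-M\Theta\ \ (t>t_0),\qquad\Phi(t_0,\xi)\le\varepsilon,\qquad M\,E\Theta(T,Z)\le\varepsilon.\tag{6}$$
Note also that $\Phi\ge M\Theta$ and that $\Theta$ is nondecreasing in $t$.

**Step 2: finitely many values of $W$.** Put $B(t)=(t,W(t\wedge s_1),\dots,W(t\wedge s_\nu))$, where $(s_i)$ enumerates $[0,T]\cap(t_0+h\mathbb Q)$. For large $\nu$ there are deterministic bounded Lipschitz functions $\tilde\ell,\tilde G$ whose errors
$$e(t)=\sup_{z,\alpha}|\ell(t,\pi z,\alpha)-\tilde\ell(z,B(t),\alpha)|,\qquad e_G=\sup_z|G(\pi z)-\tilde G(z,B(T))|$$
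satisfy $E[e_G+\int_0^Te\,dt]\le\varepsilon$.

Indeed, the argument $(\operatorname{pr}z_1,\dots,\operatorname{pr}z_N,\alpha)$ ranges over a compact set. So $\ell(t,\pi\,\cdot,\cdot)$ is a bounded adapted process with values in a separable space of continuous functions. It is therefore an $L^1$ limit of finite sums $\sum_i\mathbf 1_{E_i}(\omega,t)F_i$, with $E_i$ predictable and $F_i$ Lipschitz. As $\nu\to\infty$, the $\sigma$-fields generated by $B$ on $\Omega\times[0,T]$ increase to the predictable one, up to null sets. Hence each $\mathbf 1_{E_i}$ is an $L^1$ limit of bounded Lipschitz functions of $B$. The same argument applies to $G$.

With the readout $S(t)=(z(t),B(t))$, (5) becomes
$$|\ell(t,x,\alpha)-\tilde\ell(S(t),\alpha)|\le\varepsilon+M\Theta+e(t),\qquad|G(x)-\tilde G(S(T))|\le\varepsilon+M\Theta+e_G.\tag{7}$$

**Step 3: a backward recursion.** Take a fine grid $r_k=t_0+k\tau$, $0\le k\le n$, with $r_n=T$, containing all $t_j$ and those of $s_1,\dots,s_\nu$ that exceed $t_0$. On $(r_k,r_{k+1})$ the coefficients $\alpha^S=(b_k^\alpha,a_k^\alpha)$ are deterministic, constant in time, and affine in $\alpha$. Put $\Delta_k^\alpha=b_k^\alpha\tau+a_k^\alpha(W(r_{k+1})-W(r_k))$ and define
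$$w_n=\tilde G,\qquad w_k(q)=\min_{\alpha\in A}\big\{\tau\tilde\ell(q,\alpha)+E\,w_{k+1}(q+\Delta_k^\alpha)\big\}.\tag{8}$$
In this step, constants may depend on the choices in Steps 1 and 2 but not on $\tau$.

Since $\operatorname{Lip}w_k\le\operatorname{Lip}w_{k+1}+\tau\operatorname{Lip}\tilde\ell$, the $w_k$ are uniformly Lipschitz. They are also bounded, and $|w_k-w_{k+1}|\le C\sqrt\tau$. Let $\hat w_k$ be the convolution of $w_k$ with a smooth probability density supported in the ball of radius $\delta$. Then
$$|\hat w_k-w_k|\le C\delta,\qquad\|\hat w_k\|_{C^3}\le C_\delta,\qquad\|\hat w_k-\hat w_{k+1}\|_{C^2}\le C_\delta\sqrt\tau.$$
For each fixed $\alpha$, (8) gives an inequality. It survives convolution because $\Delta_k^\alpha$ does not depend on $q$. Together with Taylor's formula, this yields
$$\begin{aligned}\hat w_k(q)&\le\tau\big(\tilde\ell(q,\alpha)+C\delta\big)+E\,\hat w_{k+1}(q+\Delta_k^\alpha)\\&\le\hat w_{k+1}(q)+\tau\big(\tilde\ell(q,\alpha)+\mathcal A^{\alpha^S}\hat w_{k+1}(q)+C\delta+C_\delta\sqrt\tau\big).\end{aligned}$$

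Let $w(t,\cdot)$ interpolate the $\hat w_k$ linearly in time, with $w(t,\cdot)=\hat w_0$ for $t\le t_0$. The field $\psi=w(t,S(t))$ is a finite sum of fields from Lemma 1(b). Choosing first $\delta$ and then $\tau$ small, we obtain $|\hat w_k-w_k|\le\varepsilon$ and
$$\mathcal L^\alpha\psi+\tilde\ell(S(t),\alpha)\ge-\varepsilon\qquad(t>t_0\text{ off the grid}).\tag{9}$$

Now define $Z$. Let $Z=\zeta$ on $[0,t_0]$. On $(r_k,r_{k+1}]$, let its coefficient $\alpha_k$ be the lexicographically least minimizer in (8) at $q=S(r_k)$, with $S$ evaluated along $Z$. This minimizer is a Borel function of $q$. By independence of Brownian increments, (8) telescopes to
$$E\,w_0(S(t_0))=E\Big[\tilde G(S(T))+\sum_{k<n}\tau\,\tilde\ell(S(r_k),\alpha_k)\Big].$$
The sum is within $C\sqrt\tau$ of $\int_{t_0}^T\tilde\ell(S(t),\alpha_Z(t))\,dt$ in $L^1$, and we may assume $C\sqrt\tau\le\varepsilon$. The value $S(t_0)=(0,B(t_0))$ is the same for every path. So (6) and (7) give
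$$E\psi(t_0,\xi)\ge I(Z)-O(\varepsilon).\tag{10}$$

**Step 4: subtract the errors.** Put
$$\phi^-=\psi-\Phi-E_t\Big[2\varepsilon+e_G+\int_t^T(3\varepsilon+e(s))\,ds\Big]-C_3(t_0-t)^+.$$
By Lemma 1, $\phi^-\in\mathscr C$. By (7), $\phi^-(T,\cdot)\le G$. For $t>t_0$ off the grid, (6), (7) and (9) give
$$\mathcal L^\alpha\phi^-+\ell\ \ge\ (-\tilde\ell-\varepsilon)+(M\Theta-\varepsilon)+(3\varepsilon+e)+\ell\ \ge\ 0.$$
For $t<t_0$, the inequality $\mathcal L^\alpha\phi^-+\ell\ge0$ holds once $C_3$ is large, since all other terms are bounded.

Take $\alpha=c(t,x,v)$. Then $\ell(t,x,\alpha)\le f(t,x,v)$ by (1), so $R\phi^-\ge0$. Thus $\phi^-$ is a classical subsolution, and (6) and (10) give the required bound. ∎

## 6. Verification and conclusion

It remains to check that semisolutions lie on the correct side of $V$.

**Lemma 4.** *Let $u\in\mathscr C$, and let $[r,r']$ lie in one of its open partition intervals. Let $X$ be continuous and adapted, and on $[r,r']$ an Itô process with bounded coefficients $\alpha=(b,a)$. Then*
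$$E_r\,u(r',X)=u(r,X)+E_r\int_r^{r'}\mathcal L^{\alpha(s)}u(s,X)\,ds.$$

*Proof.* The process $Q(s)=\nabla^2u(s,X)$ is bounded. Choose partitions $(\tau_k)$ of $[r,r']$, with mesh tending to $0$, along which the left- and right-endpoint step approximations of $Q$ both converge to $Q$ in $L^2(ds\otimes dP)$. Suitable translates of uniform grids do this: average over the translate and use continuity of translations in $L^2$.

Let $\hat X$ be the step approximation of $X$. It agrees with $X$ on $[0,r]$ and at every $\tau_k$, and is constant on each $[\tau_k,\tau_{k+1})$. It converges to $X$ uniformly on $[0,r']$. Put $\hat X_k=\hat X_{\wedge\tau_k}$ and $\Delta_k=X(\tau_{k+1})-X(\tau_k)$.

Telescope $u(r',\hat X)-u(r,X)$, and expand each jump by Taylor's formula. By (C3), up to an error $o(1)\sum_k|\Delta_k|^2$, the result is
$$\begin{aligned}&\sum_k\big[u(\tau_{k+1},\hat X_k)-u(\tau_k,\hat X_k)\big]+\sum_k\nabla u(\tau_k,\hat X_k)\cdot\Delta_k\\&\quad+\sum_k\big[\nabla u(\tau_{k+1},\hat X_k)-\nabla u(\tau_k,\hat X_k)\big]\cdot\Delta_k+\tfrac12\sum_k\Delta_k^\top Q(\tau_{k+1})\Delta_k.\end{aligned}$$
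The four sums converge in probability, with integrands evaluated along $X$.

1. Identity (C1) extends to the $\mathscr F_{\tau_k}$-measurable path $\hat X_k$, by countably valued approximation and (C3). So the first sum tends to $\int\mathfrak d_su\,ds+\int\mathfrak d_\omega u\,dW$.
2. The second tends to $\int\nabla u\cdot dX$.
3. In the third, the drift part of $\Delta_k$ contributes $o(1)$ because $\nabla u$ is continuous. By (C2), the rest tends to $\int\operatorname{tr}(a\,\mathfrak d_\omega\nabla u)\,ds$.
4. In the fourth, the choice of partitions and Cauchy–Schwarz let us replace $Q(\tau_{k+1})$ by $Q(\tau_k)$. The limit is then $\frac12\int\operatorname{tr}(aa^\top Q)\,ds$.

The stochastic integrals are martingales by (C3). Taking $E_r$ proves the lemma. ∎

**Proposition 5.** *At $(t_0,\xi)$, every classical subsolution is at most $V$ and every classical supersolution is at least $V$.*

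*Proof.* By (A1) and (C3), $R^vu$ is $\gamma$-Hölder in $x$, uniformly in $v$, on each interval $(p,r]$ appearing in (C3). Fix a continuous path $x$. At almost every $t$, Lebesgue's differentiation theorem in $L^1(\Omega)$ therefore gives
$$\frac1h\int_t^{t+h}E_t\,Ru(s,x_{\wedge t})\,ds\longrightarrow Ru(t,x)\quad\text{in }L^1\text{ as }h\downarrow0.$$
By (2), a supersolution satisfies $Ru(t,x)\le0$ for almost every $(\omega,t)$. By separability, this holds for all continuous $x$ at once. Likewise, a subsolution satisfies $Ru\ge0$.

Let $u$ be a subsolution, $\theta$ a control and $X$ its state process. Lemma 4 gives
$$u(r,X)\le E_r\Big[u(r',X)+\int_r^{r'}f(s,X,\theta(s))\,ds\Big].$$
Since $u$ is continuous and dominated, this extends to closed partition intervals. Chaining them gives $u(t_0,\xi)\le J(t_0,\xi;\theta)$, and hence $u(t_0,\xi)\le V(t_0,\xi)$.

Now let $u$ be a supersolution. Add $t_0$ to its partition. Subdivide each later interval $[p,p')$ by times $\tau_k\uparrow p'$ such that $H_k(\tau_{k+1}-\tau_k)^{\gamma/2}\le\varepsilon$, where $H_k$ is the above Hölder constant on $(\tau_k,\tau_{k+1}]$.

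Construct $\theta$ and its state process $X$ successively on these intervals. For $s\in(\tau_k,\tau_{k+1}]$, let $\theta(s)$ be the first $v$ in a dense sequence of $U$ with $R^vu(s,X_{\wedge\tau_k})\le\varepsilon$. Since $E\|X-X_{\wedge\tau_k}\|_s^\gamma\le C(s-\tau_k)^{\gamma/2}$, we get $E(R^{\theta(s)}u(s,X))^+\le C\varepsilon$ for almost every $s$. Lemma 4, chained as before, gives
$$V(t_0,\xi)\le J(t_0,\xi;\theta)\le u(t_0,\xi)+E_{t_0}\int_{t_0}^T\big(R^{\theta(s)}u(s,X)\big)^+ds.$$
Thus $E(V-u)^+(t_0,\xi)\le CT\varepsilon$, with $C$ independent of $\varepsilon$. Let $\varepsilon\to0$. ∎

**Proof of the Theorem.** Given $\varepsilon$, take $K$ from Proposition 2. Then take $Z$ and $\phi^-$ from Proposition 3, and $\phi^+$ from Proposition 2 for this $Z$. At $(t_0,\xi)$, Proposition 5 gives
$$\phi^-\le\underline u\le V\le\overline u\le\phi^+\quad\text{a.s.},$$
while Propositions 2 and 3 give $E[\phi^+-\phi^-]\le O(\varepsilon)$. Let $\varepsilon\to0$. ∎
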